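\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Irreducible Restrictions of Cross-Characteristic Representations of $Sp_{2n}(2^a)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
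For all $n\geq2$ and all even $q\geq4$, we determine which representations of $Sp_{2n}(q)$ in characteristic $\ell\neq2$ are absolutely irreducible over which proper subgroups. For $q=2$ and $n\geq4$ we do the same for maximal subgroups. In that case the answer contains an infinite family of representations that are not Weil representations.
\end{abstract}

\section{Introduction}

The Aschbacher--Scott program seeks the maximal subgroups of the finite almost simple groups. For a classical group, Aschbacher \cite{Asch} showed that a maximal subgroup either belongs to one of eight geometric families or lies in a class $\mathcal S$ of almost quasisimple, absolutely irreducible subgroups. Maximality in the geometric families is settled in \cite{KL,BHR}. The main obstacle in the class $\mathcal S$ is that one of its members may contain another, and this leads to the following problem.

\begin{problem}\label{prob}
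Let $\F$ be algebraically closed of characteristic $\ell\geq0$, and let $G$ be finite and almost quasisimple. Find the $\F G$-modules $V$ with $\dim V>1$ and the subgroups $H<G$ such that $V|_H$ is irreducible.
\end{problem}

For symmetric and alternating groups, see \cite{Saxl,BK,KS}. Suppose that $G$ is of Lie type in a characteristic other than $\ell$. Seitz \cite{Seitz} restricted the possible pairs $(G,H)$ when $H$ is of Lie type in the same characteristic as $G$. Kleshchev and Tiep \cite{KT} solved Problem~\ref{prob} for $SL_n(q)\leq G\leq GL_n(q)$, and several exceptional families are treated in \cite{Ng,NT,HNT}. For symplectic groups, the classifications we know of concern small rank. Schaeffer Fry \cite{SF} solved the problem for $Sp_6(q)$ with $q\geq4$ even, and treated the maximal subgroups of $Sp_4(2^a)$ and $Sp_6(2)$. See also \cite{Albee} for ordinary characters of low-rank groups of types $B$ and $C$.

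Here we remove the restriction on the rank. We write $P_j$ for the stabilizer of a totally isotropic $j$-space and $\wh\chi$ for the reduction of a complex character $\chi$ modulo $\ell$. The Weil characters $\alpha_n,\beta_n,\zeta_n^i,\rho_n^1,\rho_n^2,\tau_n^i$ are recalled in Section~\ref{sec:prelim}. We write $\beta_n^\circ$ for the nontrivial constituent of $\wh\beta_n$.

\begin{theorem}\label{thm:main}
Let $G=Sp_{2n}(q)$ with $n\geq2$ and $q\geq4$ even. Let $\ell\neq2$, let $V$ be an irreducible $\F G$-module with $\dim V>1$, and let $H<G$. Then $V|_H$ is irreducible if and only if, up to conjugacy, one of the following holds:
\begin{enumerate}
\item $n\geq3$, $P_n'\leq H\leq P_n$, and $V$ affords $\wh\alpha_n$;
\item $n=2$, $H$ is $P_1$, $P_2$ or a Borel subgroup, and $V$ affords $\wh\alpha_2$;
\item $n=3$, $H=G_2(q)$, and $V$ affords $\wh\alpha_3$, the nontrivial constituent of $\wh\rho_3^1$, or one of the irreducible Brauer characters $\wh\tau_3^i$, $\wh\zeta_3^i$.
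\end{enumerate}
\end{theorem}

The case $n=3$ is \cite[Theorem 1.2]{SF}, and we quote it from there. For $n=2$, the statement of \cite[Theorem 1.3]{SF} lists $P_2$ as the only maximal subgroup. The subgroup $P_1$ has to be added, because the graph automorphism fixes $\alpha_2$ and interchanges $P_1$ and $P_2$.

Theorem~\ref{thm:main} suggests that in large rank only Weil modules can restrict irreducibly. This is false for $q=2$. Let $s$ be an element of order $3$ in the dual group of $Sp_{2n}(2)$ with centralizer $GU_n(2)$, and let $\sigma_n$ be the corresponding semisimple character. Its degree is
\[\sigma_n(1)=\prod_{i=1}^n\left(2^i+(-1)^i\right),\]
which gives $1,5,35,595,18445,\dots$ for $n=1,2,3,4,5,\dots$.

\begin{theorem}\label{thm:two}
Let $G=Sp_{2n}(2)$ with $n\geq4$. Let $\ell\neq2$, let $V$ be an irreducible $\F G$-module with $\dim V>1$, and let $H$ be a maximal subgroup of $G$. Then $V|_H$ is irreducible if and only if $(H,V)$ appears in the following table.
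\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$H$ & $V$ & Conditions\\ \hline
$P_n$ & $\wh\alpha_n$ & \\ \hline
$O_{2n}^+(2)$ & $\wh\alpha_n$ & \\
 & $\wh\sigma_n$ & $n$ odd\\ \hline
$O_{2n}^-(2)$ & $\beta_n^\circ$ & \\
 & any constituent of $\wh\sigma_n$ & $n$ even\\ \hline
$Sp_n(4).2$ & $\wh\zeta_n^1$ & $n$ even, $\ell\neq3$\\
 & $\beta_n^\circ$ & $n$ even, $\ell=3$\\ \hline
$Sp_{2n/3}(8).3$ & $\wh\zeta_n^1$ & $3\mid n$, $\ell\neq3$\\ \hline
$S_{10}$ & $\wh\alpha_4$ & $n=4$, $\ell\neq3$\\ \hline
$SL_2(32).5$ & $\wh\alpha_5$ & $n=5$, $\ell\neq11$\\ \hline
\end{tabular}
\end{center}
The character $\wh\sigma_n$ is irreducible unless $\ell=3$ and $n$ is even. In that case it is the sum of two distinct irreducible Brauer characters.
\end{theorem}

The character $\sigma_3$ is the example of degree $35$ in \cite[Theorem 1.5]{SF}. Since $\sigma_n(1)$ is odd, $\sigma_n$ is irreducible even over the simple group $\Omega^\pm_{2n}(2)$. We do not classify the non-maximal subgroups that occur when $q=2$; these are also left aside in \cite{SF}.

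The proofs in \cite{SF} rest on character tables and decomposition matrices, which are not available in general. We use instead that every $H$-invariant element of $\F G$ acts on $V$ as a scalar, and we test such elements on the eigenspaces of the unipotent radical of $P_n$. The strategy of finding pieces of permutation modules in $\operatorname{End}(V)$, and deducing transitivity properties of $H$, comes from \cite{Saxl,BK,Seitz,KT}. The use of quadratic forms to study these eigenspaces follows Guralnick and Tiep \cite{GT}.

Section~\ref{sec:prelim} sets up notation. In Section~\ref{sec:red} we show that $H$ is a factor in a factorization of $G$, which leaves few candidates by \cite{LPS}. Sections~\ref{sec:ext} and~\ref{sec:par} treat these candidates and prove Theorem~\ref{thm:main}. Section~\ref{sec:two} proves Theorem~\ref{thm:two}.

\section{Some Preliminary Observations}\label{sec:prelim}

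Throughout, $q$ is even, $\ell\neq2$, and $G=Sp(W)$ with $W=\F_q^{2n}$. We identify an irreducible module with its Brauer character. We use without comment that $\chi|_H$ is irreducible whenever $\wh\chi|_H$ is, and that irreducible Brauer degrees are bounded by the largest ordinary degree.

\subsection{Weights}

For $v\in W$ and perpendicular $u,w\in W$, put
\[t_v\colon x\mapsto x+(x,v)v,\qquad s_{u,w}=t_ut_wt_{u+w}\colon x\mapsto x+(x,u)w+(x,w)u .\]
The element $s_{u,w}$ depends only on $u\wedge w$. For $n\geq2$ these elements generate $G$.

Let $\psi(a)=(-1)^{\Tr_{\F_q/\F_2}(a)}\in\F$. For a totally isotropic subspace $U$, the group $A_U=\la t_u: u\in U\ra$ is elementary abelian. Its characters correspond to the quadratic forms $\mu$ on $U$, by
\[t_u\mapsto\psi(\mu(u)),\qquad s_{u,w}\mapsto\psi(B_\mu(u,w)),\]
where $B_\mu$ is the polar form. The radical $\rad\mu$ is the set of singular vectors in $\rad B_\mu$. The rank of $\mu$ is the codimension of $\rad\mu$.

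Let $L,L^*$ be complementary Lagrangians (maximal totally isotropic subspaces), and regard $L^*$ as the dual of $L$. The stabilizer of $L$ is $P_n=A_L\rtimes GL(L)$. Any $\F G$-module $V$ is the direct sum of its $A_L$-eigenspaces $V_\mu$. We write $\pi_\mu$ for the projection onto $V_\mu$, and call $\mu$ a \emph{weight} of $V$ if $V_\mu\neq0$. The weights form a union of $GL(L)$-orbits, and up to isometry they do not depend on $L$.

Let $\cO_r$ ($r$ odd) and $\cO_r^\pm$ ($r$ even) be the orbits of forms of rank $r$. Let $\omega_r$ and $\omega_r^\pm$ be the corresponding sums of characters. Call a form \emph{split} if it has a singular vector outside its radical, that is, if it has a hyperbolic plane $\mathbb H$ as an orthogonal summand. The forms that are not split are $0$ and those in $\cO_1$ and $\cO_2^-$. Forms of rank at most $1$ have $B_\mu=0$, so
\begin{equation}\label{eq:rank1}
\text{if $n\geq2$ and all weights of $V$ have rank at most $1$, then $G$ acts trivially on $V$.}
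\end{equation}

\subsection{Weil Characters of $Sp_{2n}(q)$}

We recall some facts from \cite{GT}; see also \cite[Section 3.1]{SF}. Let $\xi,\tilde\xi$ be primitive $(q+1)$th roots of unity in $\F_{q^2}$ and $\mathbb C$. Let $\nu,\tilde\nu$ be primitive $(q-1)$th roots of unity in $\F_q$ and $\mathbb C$. Then
\begin{equation}\label{eq:weil}
\zeta_n^i(g)=\frac1{q+1}\sum_{j=0}^{q}\tilde\xi^{ij}(-q)^{\dim\ker(g-\xi^j)},\qquad
\tau_n^i(g)=\frac1{q-1}\sum_{j=0}^{q-2}\tilde\nu^{ij}q^{\dim\ker(g-\nu^j)}-2\delta_{i,0}.
\end{equation}
We have $\zeta_n^{-i}=\zeta_n^i$, $\zeta_n^0=\alpha_n+\beta_n$ and $\tau_n^0=\rho_n^1+\rho_n^2$. For $i\neq0$, the degrees of $\zeta_n^i$ and $\tau_n^i$ are $(q^{2n}-1)/(q+1)$ and $(q^{2n}-1)/(q-1)$. The remaining degrees are
\[\alpha_n(1)=\frac{(q^n-1)(q^n-q)}{2(q+1)},\qquad \beta_n(1)=\alpha_n(1)+q^n,\qquad \rho_n^1(1)=\frac{(q^n+1)(q^n-q)}{2(q-1)}=\rho_n^2(1)-q^n.\]

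The character $\wh\alpha_n$ is irreducible. Each of $\wh\beta_n$, $\wh\rho_n^1$, $\wh\rho_n^2$ is irreducible unless $\ell$ divides $q+1$, $(q^n-1)/(q-1)$, $q^n+1$ respectively. In those cases it is an irreducible character plus $1_G$. If $\tilde\xi^i$ has nontrivial $\ell'$-part, then $\wh\zeta_n^i$ is irreducible and determines that $\ell'$-part up to inversion. The same holds for $\wh\tau_n^i$ and $\tilde\nu^i$. If $\tilde\xi^i\neq1$ is an $\ell$-element, then $\wh\zeta_n^i=\wh\alpha_n+\wh\beta_n-1_G$.

On $A_L$, the function $(-q)^{\dim\ker(g-1)}$ is the sum of the pullbacks of an anisotropic binary form along all linear maps $L\to\F_q^2$. This sum is $1+(q+1)\omega_1+2(q+1)\omega_2^-$. Since $|\cO_2^-|=\alpha_n(1)$, it follows from \eqref{eq:rank1} and \eqref{eq:weil} that
\begin{equation}\label{eq:onA}
\alpha_n|_{A_L}=\omega_2^-,\qquad \beta_n|_{A_L}=1+\omega_1+\omega_2^-,\qquad \zeta_n^i|_{A_L}=\omega_1+2\omega_2^-\quad(i\neq0).
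\end{equation}

\begin{proposition}\label{prop:GT}
Let $n\geq2$ and $(n,q)\neq(2,2),(3,2)$, and let $V$ be nontrivial and irreducible. Then $\dim V\geq\alpha_n(1)$, with equality only for $\wh\alpha_n$. If $V$ has no split weight, then $V$ is $\wh\alpha_n$, $\beta_n^\circ$ or some $\wh\zeta_n^i$. If in addition it has no weight of rank $1$, then $V=\wh\alpha_n$.
\end{proposition}
\begin{proof}
The first assertion is in \cite{LS} and \cite[Theorem 1.1]{GT}. By \cite[Theorem 1.2]{GT}, $V$ is a Weil module if its restriction to $A_U$, with $\dim U=2$, involves only forms in $\{0\}\cup\cO_1\cup\cO_2^-$. The linear Weil modules are nontrivial composition factors of the permutation module on $W$, so they have split weights by Lemma~\ref{lem:detect}(a) below. Now apply \eqref{eq:onA}.
\end{proof}

\subsection{The Stabilizer of a Vector}

For $0\neq e\in W$, put $W'=e^\perp/\la e\ra$. The stabilizer of $e$ is $G_e=R_e\rtimes Sp(W')$, where $R_e$ is the abelian group generated by $A_{\la e\ra}$ and the $s_{e,w}$ with $w\in e^\perp$. For $y\in W'$, let $V(e,y)$ be the subspace of $V$ on which $A_{\la e\ra}$ acts trivially and each $s_{e,w}$ acts as $\psi((y,w))$. The fixed space of $A_{\la e\ra}$ is $\bigoplus_yV(e,y)$. If $L$ contains $e$ and $y$, then $A_L$ preserves $V(e,y)$, and its weights there have $e$ in their radical.

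\begin{lemma}\label{lem:exchange}
The module $V$ has a split weight if and only if $V(e,y)\neq0$ for $y\neq0$. More precisely, let $y\neq0$ and $L\supseteq\la e,y\ra$, and let $\tau$ be a weight of $A_L$ on $V(e,y)$. If $U$ is a hyperplane of $L$ containing $e$ but not $y$, then $V$ has a weight isometric to $\mathbb H\perp\tau|_{U/\la e\ra}$.
\end{lemma}
\begin{proof}
If $e$ is singular for a weight $\mu$ and $e\notin\rad\mu$, then $V_\mu$ is fixed by $A_{\la e\ra}$ but not by $R_e$. This gives one implication. For the rest, let $L'\neq L$ be a Lagrangian containing $U$. Decompose a nonzero vector of $V(e,y)\cap V_\tau$ under $A_{L'}$. Each form $\mu$ that occurs satisfies $\mu|_U=\tau|_U$, and $B_\mu(e,w)=(y,w)$ for $w\in L'$. So $e$ is singular for $\mu$, and its $B_\mu$-perpendicular space is $U$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $n\geq2$ and $(n,q)\neq(3,2)$. Let $\mu$ have maximal rank among the weights of $V$, and let $0\neq e\in\rad\mu$. Then $R_e$ acts trivially on $V_\mu$.
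\end{lemma}
\begin{proof}
Suppose not. Then $V_\mu\cap V(e,y)\neq0$ for some nonzero $y\in\bar L=L/\la e\ra$. Regard $\mu$ as a form on $\bar L$, of rank $r$. By Lemma~\ref{lem:exchange}, $\mu$ has rank at most $r-2$ on every hyperplane of $\bar L$ that avoids $y$.

If $0\neq z\in\rad B_\mu$, choose a hyperplane avoiding both $y$ and $z$. On it the rank is at least $r-1$, a contradiction. So $B_\mu$ is nondegenerate on $\bar L$. The hyperplane $w^\perp$ has rank $r-2$ only if $\mu(w)=0$. Hence $\mu$ vanishes on $\{w:B_\mu(w,y)=1\}$.

Fix $w$ in this set. Then $\mu(x)=B_\mu(w,x)$ for all $x\in y^\perp$. So $B_\mu$ vanishes on $y^\perp$, which forces $\dim\bar L=2$. Taking $x=ay$ gives $a^2\mu(y)=a$ for all $a\in\F_q$, which forces $q=2$. This case was excluded.
\end{proof}

\section{A Basic Reduction}\label{sec:red}

Let $\F[W]$ be the module of functions $W\to\F$, with basis $\delta_v$. For an $\F G$-module $V$, define a $G$-homomorphism
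\[\Phi\colon\F[W]\to\operatorname{End}(V),\qquad \Phi(f)=\sum_{v\in W}f(v)t_v .\]
The scalars $C=\F_q^\times$ act on $\F[W]$. So does the Fourier transform $\cF\delta_v=q^{-n}\sum_w\psi((v,w))\delta_w$, and both commute with $G$.

Let $X^\pm$ be the $(\pm1)$-eigenspace of $\cF$. Let $\cQ^\pm$ be the set of quadratic forms of type $\pm$ whose polar form is the symplectic form. The functions $\psi\circ Q$ with $Q\in\cQ^+\cup\cQ^-$ are obtained from any one of them by multiplying by the characters of $W$. So they form a basis of $\F[W]$. Completing the square shows that those with $Q\in\cQ^\epsilon$ lie in $X^\epsilon$. Thus $X^\epsilon$ is the permutation module on $\cQ^\epsilon$.

A second basis of $\F[W]$ consists of the functions
\[f_{y,z}=\sum_{x\in L}\psi((z,x))\delta_{y+x}\qquad(y,z\in L^*).\]
The weight of $f_{y,z}$ is the product $yz$ of the two linear forms. For $g\in GL(L)$ and $c\in C$ we have
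\[gf_{y,z}=f_{gy,gz},\qquad cf_{y,z}=f_{cy,c^{-1}z},\qquad \cF f_{y,z}=f_{z,y}.\]
Fix $\lambda\in\cO_2^+$, and let $D=C\rtimes\la w\ra\cong O_2^+(q)$, a dihedral group. These formulas identify $\F[W]_\lambda$ with $\F D$. The stabilizer of $\lambda$ in $GL(L)$ acts by left multiplication through $D$. The operators $c$ and $\cF$ act by right multiplication by $c$ and $w$.

\begin{lemma}\label{lem:detect}
Let $n\geq2$ and $(n,q)\neq(2,2)$, and let $V$ be irreducible.
\begin{enumerate}
\item[(a)] $G$ acts trivially on every subquotient $X$ of $\F[W]$ with $X_\lambda=0$.
\item[(b)] Let $X,N$ be submodules of $\F[W]$ with $X_\lambda\subseteq N$. If $\Phi(N)$ consists of scalars, so does $\Phi(X)$.
\item[(c)] Let $q=2$. If $\Phi(f)$ is scalar for some $f\in X^\epsilon$ not fixed by $G$, then $\Phi(X^\epsilon)$ consists of scalars.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), all weights of $X$ have rank at most $1$, so \eqref{eq:rank1} applies. In (b), $G$ acts trivially on $\Phi(X)$ modulo scalars, by (a). Since $G$ is perfect, it acts trivially on $\Phi(X)$, and Schur's lemma applies. In (c), we have $\dim X^\epsilon_\lambda=1$. By (a), the submodule generated by $f$ contains this space, so (b) applies.
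\end{proof}

\begin{theorem}\label{thm:trans}
Let $n\geq2$ and $(n,q)\neq(2,2)$. Suppose that $\dim V>1$ and that $V|_H$ is irreducible. Then:
\begin{enumerate}
\item[(i)] every $H$-orbit on $W$ is closed under multiplication by $\F_q^\times$;
\item[(ii)] if $n\geq3$, then $H$ is transitive on $\cQ^+$ or on $\cQ^-$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $V=\wh\alpha_2$, we replace $V$ by its complex lift. Let $N$ be the $G$-submodule of $\F[W]$ generated by the $H$-invariant functions. Then $\Phi(N)$ consists of scalars. Also $N$ is stable under $C$ and $\cF$, so $I=N_\lambda$ is a two-sided ideal of $\F D$.

The minimal ideals of $\F C$ are spanned by the elements $z_\chi=\sum_c\chi(c)c$, for $\chi\colon C\to\F^\times$. Suppose that $z_\chi\in I$. Applying Lemma~\ref{lem:detect}(b) to $z_\chi\F[W]$ shows that $\sum_c\chi(c)t_{cv}$ is scalar, for $0\neq v\in W$. Its eigenvalue on the character $t_{cv}\mapsto\psi(b^2c^2)$ of $A_{\la v\ra}$ is
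\[\sum_c\chi(c)\psi(bc).\]
Every $b\neq0$ occurs on $V$. If $\chi\neq1$, the sum is $\chi(b)^{-1}$ times a Gauss sum. This Gauss sum divides $q$, so it is nonzero in $\F$, and the eigenvalue is not constant. Hence $\chi=1$. The eigenvalue is then $-1$ for $b\neq0$ and $q-1$ for $b=0$, so $b=0$ does not occur. Thus no weight of $V$ has a nonzero singular vector. This forces $n=2$ and $V=\wh\alpha_2$, by Proposition~\ref{prop:GT}.

So either $I\cap\F C=0$, or $n=2$, $\ell=0$ and $I\cap\F C=\F z_1$. In both cases $I\cap(c-c^{-1})\F C=0$ for all $c\in C$. Let $x=a+a'w\in I$ with $a,a'\in\F C$. Then $cx-xc^{-1}=(c-c^{-1})a$ lies in $I$, so it is zero. As $|C|$ is odd, this gives $a\in\F z_1$. The same argument for $xw$ gives $a'\in\F z_1$. Hence $I\subseteq\F z_1+\F z_1w$.

By Lemma~\ref{lem:detect}(a), $G$ acts trivially on $(c-1)N$. So if $f$ is the indicator function of an $H$-orbit, then $f(cv)-f(v)$ is constant for $v\neq0$. As $f$ takes only the values $0$ and $1$, the constant is $0$. This proves (i).

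If $n\geq3$, then $z_1\notin I$, so $I\subseteq\F z_1(1+\epsilon w)$ for some sign $\epsilon$. Then $G$ acts trivially on $(1-\epsilon\cF)N$. Thus every $H$-invariant element of $X^{-\epsilon}$ is $G$-invariant, which proves (ii).
\end{proof}

\begin{corollary}[Reduction Theorem]\label{cor:red}
Suppose that $\dim V>1$ and that $V$ is irreducible over a maximal subgroup $H$ of $G$.
\begin{enumerate}
\item[(a)] If $n=2$ and $q\geq4$, then $H$ is $P_1$ or $P_2$.
\item[(b)] If $n\geq4$, then $H$ is $P_n$, $Sp_n(q)\wr S_2$, or $Sp_{2m}(q^k).k$ with $n=mk$ and $k$ prime; or $q=2$ and $H=O_{2n}^\pm(2)$; or $(n,q)=(4,2)$ and $H=S_{10}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:trans}(i) excludes subfield subgroups, and it excludes orthogonal subgroups when $q\geq4$.

For $n=2$, the other non-parabolic maximal subgroups are $Sp_2(q)\wr S_2$, $Sp_2(q^2).2$ and $Sz(q)$ \cite[Table 8.14]{BHR}. The graph automorphism maps the first two to $O_4^\pm(q)$, so they are excluded as well. For the third we have $q\geq8$ and $|Sz(q)|<\alpha_2(1)^2$.

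For $n\geq4$, Theorem~\ref{thm:trans}(ii) gives a maximal factorization $G=H\cdot O_{2n}^\pm(q)$. By \cite[Theorem A and Tables 1--3]{LPS}, $H$ is an orthogonal or subfield subgroup, one of the groups listed in (b), or $L_2(17)<Sp_8(2)$. The last group has largest degree $18<\alpha_4(1)$.
\end{proof}

\section{Restrictions to Imprimitive and Field Extension Subgroups}\label{sec:ext}

\begin{proposition}\label{prop:ext}
Let $q\geq4$ and $n\geq4$. Let $H$ be $Sp_n(q)\wr S_2$, or $Sp_{2m}(q^k).k$ with $n=mk$ and $k$ prime. If $\dim V>1$, then $V|_H$ is reducible.
\end{proposition}
\begin{proof}
Suppose that $V|_H$ is irreducible. If $m=1$, then $\dim V\leq n(q^n+1)<\alpha_n(1)$, which is impossible. So assume $m\geq2$ in the field extension case. Let $\Sigma$ be the set of nonzero bivectors $u\wedge v$ with $u\perp v$. Define $\Psi\colon\F[\Sigma]\to\operatorname{End}(V)$ by $\delta_{u\wedge v}\mapsto s_{u,v}$. We first construct a second alternating form $b$ on $W$, which maps $\Sigma$ into an $\F_q$-space $K_0$.

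In the field extension case, put $K=\F_{q^k}$. Write $(u,v)=\Tr_{K/\F_q}b(u,v)$ with $b$ a symplectic $K$-form, and let $K_0$ be the kernel of the trace. Choose $0\neq x_0\in K_0$ whose Galois orbit meets $\F_qx_0$ only in $x_0$. For $k=2$ any $x_0$ will do. For odd $k$, take any $x_0$ that is not an eigenvector of the Frobenius map, which is not scalar on $K_0$. Let $\phi$ be the indicator function of the Galois orbit of $x_0$. Choose $e,f$ with $b(e,f)=1$, let $L_1$ be a $K$-Lagrangian of $(Ke+Kf)^\perp$, and put $L'=K_0f\oplus L_1$.

In the imprimitive case, write $W=W_1\perp W_2$ and let $b(u,v)=(u_1,v_1)$. This equals $(u_2,v_2)$ when $u\perp v$. Put $K_0=\F_q$, $x_0=1$ and $\phi=\delta_1$. Take hyperbolic pairs $e_i,f_i\in W_i$, and let $L_1$ be a sum of Lagrangians of their perpendicular spaces in $W_1$ and $W_2$. Put $e=e_1+e_2$ and $L'=\la f_1+f_2\ra\oplus L_1$.

In both cases $F=\phi\circ b$ is an $H$-invariant function on $\Sigma$, and $L=\la e\ra\oplus L'$ is a Lagrangian. Moreover $b(L',L')=0$, and the map $p=b(e,\cdot)\colon L'\to K_0$ is onto with kernel $L_1\neq0$.

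Let $c$ generate $\F_q^\times$, and let $M$ be the operator on $\F[\Sigma]$ induced by multiplication by $c$. Let $N$ be the submodule generated by $F$ under $G$ and $M$. Then $\Psi(N)$ consists of scalars. Write the $A_L$-average of $F$ as $F_2+F_1+F_0$, where $F_j$ is supported on the $u\wedge v$ with $\dim(\la u,v\ra\cap L)=j$. Then $F_2$ is the restriction of $F$ to $\Lambda^2L$.

Let $Z\in GL(L)$ be the scalar $c$. The $A_L$-orbits in the supports of $F_2$, $F_1$, $F_0$ have representatives in $\Lambda^2L$, $L\wedge L^*$, $\Lambda^2L^*$ respectively. So $Z$ acts on these three functions as $M^2$, $1$, $M^{-2}$. Applying $(Z-1)(Z-M^{-2})$ gives
\[(M^2-1)(M^2-M^{-2})F_2\in N.\]
This function is the restriction to $\Lambda^2L$ of $\phi'\circ b$, where $\phi'=(M^4-M^2-1+M^{-2})\phi$. We have $\phi'(0)=0$. Since $c$ has odd order at least $3$, we also have $\phi'(c^2x_0)=-1$.

An element of $\Sigma\cap\Lambda^2L$ on which $b$ is nonzero has the form $(e+u)\wedge v$ with $u,v\in L'$. Here $v$ is unique, and $u$ is unique modulo $\la v\ra$. So the image of the above function under $\Psi$ acts on $V_\mu$ as
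\[q^{-1}\sum_{u,v\in L'}\phi'(pv)\psi(B_\mu(e+u,v))=q^{n-2}\sum_{v\in\rad(B_\mu|_{L'})}\phi'(pv)\psi(B_\mu(e,v)).\]
The last sum therefore has the same value $\kappa$ for all weights $\mu$.

By \eqref{eq:rank1}, some $B_\mu$ has rank $r\geq2$. Then every alternating form of rank $r$ on $L$ is the polar form of a weight. Let $R\leq L'$ be any subspace of dimension $n-r+1$, and let $\theta$ be any nonzero linear form on $R$. There is an alternating form $B$ of rank $r$ with $\rad(B|_{L'})=R$ and $B(e,\cdot)|_R=\theta$. Hence
\[\sum_{v\in R}\phi'(pv)\psi(\theta(v))=\kappa\]
for all such $R$ and $\theta$. Fourier inversion and $\phi'(0)=0$ give $\phi'(pv)=-\kappa$ for every nonzero $v\in L'$. Taking $v\in L_1$ gives $\kappa=0$. So $\phi'=0$, a contradiction.
\end{proof}

\section{Restrictions to Maximal Parabolic Subgroups}\label{sec:par}

\begin{proposition}\label{prop:Pn}
Let $n\geq2$ and $(n,q)\neq(2,2),(3,2)$, and let $\dim V>1$. Then $V|_{P_n}$ is irreducible if and only if $V=\wh\alpha_n$.
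\end{proposition}
\begin{proof}
By \eqref{eq:onA}, $\wh\alpha_n$ is irreducible over every subgroup of $P_n$ that contains $A_L$ and is transitive on $\cO_2^-$.

Conversely, if $V|_{P_n}$ is irreducible, then the weights form one orbit, so they all have maximal rank. If they were split, we would have $V(e,y)\neq0$ for some $y\neq0$. A weight on this space, for a Lagrangian containing $e$ and $y$, would contradict Lemma~\ref{lem:max}. So the orbit is $\cO_2^-$, and Proposition~\ref{prop:GT} applies.
\end{proof}

\subsection{Descent to Subgroups of $P_n$}

Let $q\geq4$. For $H\leq P_n$, write $\bar H$ for the image of $H$ in $GL(L)$. If $\wh\alpha_n|_H$ is irreducible, then $\bar H$ is transitive on $\cO_2^-$. Let $A^0\leq A_L$ be the subgroup generated by the $s_{u,w}$ with $u,w\in L$. The map $t_v\mapsto v$ induces an isomorphism $A_L/A^0\cong L$.

\begin{proposition}\label{prop:descent}
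Let $q\geq4$, $n\geq4$ and $H\leq P_n$. Then $\wh\alpha_n|_H$ is irreducible if and only if $H\geq P_n'=A_L\rtimes SL(L)$.
\end{proposition}
\begin{proof}
The condition is sufficient, because $SL(L)$ is transitive on $\cO_2^-$. Conversely, suppose that $\wh\alpha_n|_H$ is irreducible. Then $\bar H$ is transitive on the $2$-subspaces of $L^*$. As $n\geq4$ and $q>2$, it is $2$-transitive on $1$-subspaces \cite{Kantor}, and hence contains $SL(L)$ \cite{CK}. It remains to show that $A_L\leq H$.

Suppose first that $H\cap A_L\leq A^0$. Attach to the vector $y+x$, where $0\neq y\in L^*$ and $x\in L$, the label $(y,t)$ with $t=(y,x)$. The group $P_n$ permutes the labels. The Levi subgroup $GL(L)$ preserves $t$, the group $A_L$ translates $t$ by an amount depending only on $y$, and $A^0$ acts trivially.

So the stabilizer in $H$ of $y+L$ acts on $t$ through a homomorphism $\bar H_y\to(\F_q,+)$. This homomorphism is trivial, since $\bar H_y$ has the perfect subgroup $q^{n-1}{:}SL_{n-1}(q)$ of odd index. Thus distinct labels with the same $y$ lie in distinct $H$-orbits.

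Take $c\in\F_q\setminus\{0,1\}$ and $h\in H$ with $\bar hy=cy$. Then $h(y,t)=(cy,t+b)$ for a constant $b$. By Theorem~\ref{thm:trans}(i), the label $(cy,c^2t)$ is also in the orbit of $(y,t)$. So $c^2t=t+b$ for all $t$, which is impossible.

Hence $H\cap A_L$ contains an element $d=\prod t_{x_i}$ with $v=\sum x_i\neq0$. Choose $y\in L^*$ with $y(v)=1$, and choose $0\neq u\in\ker y$. Let $g\in SL(L)$ be the transvection $x\mapsto x+y(x)u$. Put $w=\sum y(x_i)x_i$, so that $y(w)=1$. Then $H$ contains
\[gdg^{-1}d=t_us_{u,w}=t_wt_{w+u}.\]
By $SL(L)$-invariance, $H$ contains $t_at_{a'}$ for all independent $a,a'\in L$. It therefore contains $t_at_{a'}\cdot t_{ca}t_{a'}=t_{(1+c)a}$ for $c\neq0,1$, and so $A_L\leq H$.
\end{proof}

The graph automorphism $\gamma$ of $Sp_4(q)$ fixes $\wh\alpha_2$, by the first assertion of Proposition~\ref{prop:GT}.

\begin{proposition}\label{prop:descent2}
Let $q\geq4$, $n=2$ and $H\leq P_2$. Then $\wh\alpha_2|_H$ is irreducible if and only if $H$ contains a Borel subgroup of $G$.
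\end{proposition}
\begin{proof}
The group $O_2^-(q)$ is transitive on the projective line. So a Borel subgroup of $GL_2(q)$ is transitive on $\cO_2^-$, and the condition is sufficient.

Conversely, suppose that $\wh\alpha_2|_H$ is irreducible, and write $GL_2(q)=SL_2(q)\times Z$. The projection of $\bar H$ to $SL_2(q)$ is transitive on the $q(q-1)/2$ cosets of $O_2^-(q)$. By Dickson's list of subgroups, this projection is $SL_2(q)$ or a Borel subgroup. (For $q=4$, the subgroup $S_3$ is not transitive on the six cosets, because involutions have fixed points.) As $(q-1)^2$ divides $|\bar H|$, it follows that $\bar H$ is $GL_2(q)$ or a Borel subgroup of it.

Let $\mathbf B=\mathbf UT$ be a Borel subgroup of $G$, with simple root subgroups $X_a\leq GL(L)$ and $X_b\leq A_L$. After conjugation, we may assume that $T\leq H$ and that $\bar H$ contains $X_a$. The Frattini subgroup of $\mathbf U$ is $X_{a+b}X_{2a+b}$. The quotient $X_a\times X_b$ is a sum of two non-isomorphic irreducible $\F_2T$-modules. So either $H\geq\mathbf B$, or $H\cap\mathbf U$ has image $X_a$ in this quotient. Assume the latter.

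If $H\leq\mathbf B$, then $\gamma(H)\leq P_2$ has image $T$ in $GL_2(q)$. This contradicts the second paragraph, applied to $\gamma(H)$. So $\bar H=GL_2(q)$. The image of $H\cap A_L$ in $A_L/A^0\cong L$ is proper and invariant, hence trivial. The Frattini argument applied to $Z\leq H$ now gives $H\leq A^0GL(L)\leq O_4^+(q)$. This contradicts Theorem~\ref{thm:trans}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=3$ this is \cite[Theorem 1.2]{SF}. Otherwise, suppose that $V|_H$ is irreducible. By Corollary~\ref{cor:red} and Proposition~\ref{prop:ext}, we may assume that $H\leq P_n$, after applying $\gamma$ if $n=2$. The result now follows from Propositions~\ref{prop:Pn}, \ref{prop:descent} and~\ref{prop:descent2}.
\end{proof}

\section{The Case $q=2$}\label{sec:two}

From now on $q=2$.

\subsection{Restrictions to the Subgroups $O_{2n}^\pm(2)$}

Say that a module has \emph{type $(\epsilon,\kappa)$} if $\Phi(\psi\circ Q)$ acts as the scalar $\kappa$ for all $Q\in\cQ^\epsilon$. Equivalently, $\Phi(f)=\kappa f(0)$ for all $f\in X^\epsilon$. This makes sense for all $n\geq0$. Say that a module has \emph{sign $\epsilon$} if it has type $(\epsilon,\kappa)$ for some $\kappa$. An irreducible module of dimension greater than $1$ cannot have both signs, since then every $t_v$ would be scalar. For a complex character $\chi$ of type $(\epsilon,\kappa)$ and $v\neq0$, taking traces gives
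\begin{equation}\label{eq:kappa}
\kappa=1+(\epsilon2^n-1)\chi(t_v)/\chi(1).
\end{equation}
The function $1_L$ lies in $X^+$. For $\mu=0$, $\mu\in\cO_1$ and $\mu\in\cO_2^-$ respectively,
\begin{equation}\label{eq:gauss}
\Phi(1_L)\text{ acts on $V_\mu$ as }2^n,\quad 0,\quad -2^{n-1}.
\end{equation}

\begin{lemma}\label{lem:crit}
An irreducible module $V$ is irreducible over $O_{2n}^\epsilon(2)$ if and only if it has sign $\epsilon$.
\end{lemma}
\begin{proof}
One implication is Schur's lemma. For the other, let $Q\in\cQ^\epsilon$, and let $v\neq0$ with $Q(v)=0$. Then $Q+(v,\cdot)\in\cQ^\epsilon$. So the function
\[2^n(\delta_v+\epsilon\cF\delta_v)-\epsilon\,\psi\circ(Q+(v,\cdot))\]
lies in $X^\epsilon$. It agrees with $2^n\delta_v$ on singular vectors. Thus $t_v$ acts on $V$ as a linear combination of $1$ and the $t_w$ with $Q(w)=1$. These lie in $O(Q)$, so $\F O(Q)$ and $\F G$ have the same image in $\operatorname{End}(V)$.
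\end{proof}

Fix $e\neq0$, and put $E=(1+t_e)/2$.

\begin{lemma}\label{lem:corner}
Let $V$ be irreducible of type $(\epsilon,\kappa)$, with $EV\neq0$. Then $EV$ is an irreducible $G_e$-module, and it determines $V$ among irreducible modules of this type.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the quotient of $\F G$ by the relations defining type $(\epsilon,\kappa)$, and let $\mathcal P$ be the image of $\F G_e$ in $\mathcal A$. For $v\notin e^\perp$, the function $\cF(\delta_v+\delta_{v+e})$ is supported on $e^\perp$. So $t_v+t_{v+e}\in\mathcal P$.

We claim that $\mathcal A=\mathcal P+\sum_{v\notin e^\perp}t_v\mathcal P$. If $(ge,e)=1$, then $g\in t_{e+ge}G_e$. Suppose that $ge\perp e$ and $ge\neq e$. Choose $a$ with $(a,e)=(a,ge)=1$, and put $b=a+e+ge$. Then $g\in t_at_bG_e$, and $t_at_b\in-t_at_{b+e}+t_a\mathcal P$. The element $t_at_{b+e}$ maps $e$ to $b\notin e^\perp$, so the first case applies to it. This proves the claim.

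Now $E$ is central in $\mathcal P$, and $t_{v+e}=t_et_vt_e$ for $v\notin e^\perp$. Hence $2Et_vE=E(t_v+t_{v+e})E\in E\mathcal P$, and so $E\mathcal AE=E\mathcal P$. The lemma follows from the correspondence between simple $\mathcal A$-modules not killed by $E$ and simple $E\mathcal AE$-modules \cite[6.2]{Green}.
\end{proof}

For totally isotropic $U$ and a function $g$ on $U^\perp/U$, let $g^U$ be the pullback of $g$ to $U^\perp$, extended by zero. This operation commutes with $\cF$. Since $t_{w+e}=t_wt_es_{e,w}$ for $w\in e^\perp$, we have
\begin{equation}\label{eq:cut}
\Phi(g^{\la e\ra})\text{ acts on $V(e,y)$ as }2\sum_{w\in W',\ w\perp y}g(w)t_w .
\end{equation}
In particular, if $V$ has type $(\epsilon,\kappa)$, then $V(e,0)$ has type $(\epsilon,\kappa/2)$ for $Sp(W')$. For $y\neq0$, put $Y=\la e,y\ra$ and $W''=Y^\perp/Y$.

\begin{lemma}\label{lem:down}
Let $V$ have type $(\epsilon,\kappa)$, and suppose that $V(e,y)\neq0$ for $y\neq0$. Assume that $n\geq4$ or $\kappa=0$. Then $\kappa=0$, the stabilizer of $y$ in $Sp(W')$ acts on $V(e,y)$ through $Sp(W'')$, and $V(e,y)$ has type $(\epsilon,0)$ for this group.
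\end{lemma}
\begin{proof}
For $w\in W'$ with $w\perp y$, put $h=\delta_w-\delta_{w+y}$. Then $\cF h$ vanishes on $y^\perp$. Apply \eqref{eq:cut} to $g=h+\epsilon\cF h$. On $V(e,y)$ we obtain $2(1-t_y)=\kappa$, and $t_w=t_{w+y}$ for $w\notin\la y\ra$. The second relation says that $s_{y,w}=t_y$.

If $n\geq4$, choose $w,w'\in y^\perp$ that are perpendicular and independent modulo $y$. Then $s_{y,w}s_{y,w'}=s_{y,w+w'}$ gives $t_y=1$, and hence $\kappa=0$. If $\kappa=0$, then $t_y=1$ directly. In both cases $t_y$ and all the $s_{y,w}$ act trivially. The last assertion follows from \eqref{eq:cut}, applied to pullbacks of functions in $X^\epsilon(W'')$.
\end{proof}

Put $\epsilon_n=(-1)^{n-1}$. We take $\sigma_0$ to be the character of the trivial group. The character $\sigma_1$ is the sign character of $Sp_2(2)\cong S_3$.

\begin{proposition}\label{prop:sigma}
The complex module $V$ affording $\sigma_n$ has type $(\epsilon_n,0)$. For $n\geq2$ and $y\neq0$, the space $V(e,y)$ affords $\sigma_{n-2}$.
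\end{proposition}
\begin{proof}
The cases $n\leq1$ are immediate, so we use induction. Write $\epsilon=\epsilon_n=\epsilon_{n-2}$.

The element $s$ lies in the Levi subgroup dual to $GL(Y)\times Sp(W'')$, and the semisimple character attached to it there is $\sgn\otimes\sigma_{n-2}$. Harish-Chandra restriction preserves Gelfand--Graev characters, is compatible with Lusztig series, and commutes with Alvis--Curtis duality \cite[Chapters 8, 13, 14]{DM}. So $V$ has a subspace $M_Y$ on which the stabilizer of $Y$ acts as the inflation of $\sgn\otimes\sigma_{n-2}$. Define $M_{gY}=gM_Y$ for $g\in G$. Then $M_Y\subseteq V(e,y)$ for every basis $e,y$ of $Y$.

If $v\notin Y^\perp$, then $t_vY$ meets $Y$ in a $1$-space. So $t_vM_Y$ and $M_Y$ lie in distinct eigenspaces of some $R_e$, and they are orthogonal for a $G$-invariant inner product. It follows that the scalar $\Phi(1_W)$ is $4$ times the corresponding scalar for $\sigma_{n-2}$. Starting from the values $1$ and $-2$ for $n=0$ and $n=1$, we get $\Phi(1_W)=-\epsilon2^n$. Therefore
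\begin{equation}\label{eq:ratio}
\frac{\sigma_n(t_e)}{\sigma_n(1)}=\frac1{1-\epsilon2^n},\qquad \dim EV=\sigma_n(1)\,\frac{2^{n-1}-\epsilon}{2^n-\epsilon}=(4^{n-1}-1)\,\sigma_{n-2}(1).
\end{equation}
So $EV=\bigoplus_{Y\ni e}M_Y$, and $V(e,y)=M_Y$.

For $g\in X^\epsilon(W')$, the function $w\mapsto g(w)+g(w+y)$ on $W''$ lies in $X^\epsilon(W'')$. Indeed, this operation is the transpose of pullback, and $\cF$ is symmetric. By \eqref{eq:cut} and induction, $\Phi(g^{\la e\ra})$ annihilates $EV$.

Let $n\geq3$. Take $U$ totally isotropic of dimension $3$, and take $0\neq g\in X^\epsilon(U^\perp/U)$. Such a $g$ exists, since $\epsilon=+$ when $n=3$. By the previous paragraph, $\Phi(g^U)$ annihilates the fixed space of $t_e$ for each nonzero $e\in U$. These spaces span $V$, because every quadratic form on $U$ has a nonzero singular vector. So $\Phi(g^U)=0$, and $V$ has sign $\epsilon$ by Lemma~\ref{lem:detect}(c).

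For $n=2$, identify $G$ with $S_6$ so that transvections are transpositions. By \eqref{eq:ratio}, $\sigma_2$ has degree $5$ and value $1$ on transpositions, so it is the character labelled by $(3,3)$. This is irreducible over $O_4^-(2)=S_5$, so it has sign $-$. In all cases \eqref{eq:kappa} and \eqref{eq:ratio} give $\kappa=0$.
\end{proof}

\begin{proposition}\label{prop:orth}
Let $n\geq4$. The nontrivial irreducible modules of sign $+$ are $\wh\alpha_n$ and, for odd $n$, the module $\wh\sigma_n$. Those of sign $-$ are $\beta_n^\circ$ and, for even $n$, the constituents of $\wh\sigma_n$. Moreover, $\wh\sigma_n$ decomposes as stated in Theorem~\ref{thm:two}.
\end{proposition}
\begin{proof}
\emph{Step 1: modules with no split weight.} By Proposition~\ref{prop:GT}, these are $\wh\alpha_n$, $\beta_n^\circ$ and, for $\ell\neq3$, $\wh\zeta_n^1$. By \eqref{eq:onA}, \eqref{eq:gauss} and Lemma~\ref{lem:detect}(c), only $\wh\alpha_n$ has sign $+$. In particular, it does not have sign $-$.

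Let $c=t_vt_w$ with $v,w$ independent and perpendicular, and let $d=t_vt_w$ with $(v,w)=1$. For a complex character $\chi$, put
\[\Delta_\epsilon(\chi)=\chi(1)-\chi(c)+\epsilon2^{n-1}(\chi(c)-\chi(d)).\]
Let $f\in X^\epsilon$ be real with $f(0)=0$, so that also $\sum_vf(v)=0$. Then $\Phi(f)$ is self-adjoint, and
\[\operatorname{tr}\Phi(f)^2=\sum_{v,w}f(v)f(w)\chi(t_vt_w)=\Delta_\epsilon(\chi)\sum_vf(v)^2 .\]
So an irreducible $\chi$ has sign $\epsilon$ if and only if $\Delta_\epsilon(\chi)=0$.

From \eqref{eq:weil} we compute $\Delta_-(\zeta_n^1)=4^{n-1}+2^{n-1}$ and $\Delta_-(\zeta_n^0)=4^{n-1}-2^n$. On $A_L$ we have $\zeta_n^0=2\alpha_n+1+\omega_1$, and $1+\omega_1$ vanishes at $c$. Since $\Delta_+(\alpha_n)=0$, this gives
\begin{equation}\label{eq:alpha}
\Delta_-(\alpha_n)=2(\alpha_n(1)-\alpha_n(c))=4^{n-1}-2^n .
\end{equation}
Hence $\Delta_-(\beta_n)=0$. So $\beta_n$ has sign $-$, and so does $\beta_n^\circ$. The character $\zeta_n^1$ does not. By Lemma~\ref{lem:crit} it is reducible over $O_{2n}^-(2)$, and hence so is $\wh\zeta_n^1$.

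\emph{Step 2: modules of type $(\epsilon,0)$.} For each $n\geq0$, let $\cC_n^\epsilon$ be the set of irreducible modules of type $(\epsilon,0)$. By Lemma~\ref{lem:down}, for $n\geq4$ it contains every irreducible module of sign $\epsilon$ that has a split weight. Directly from the definition, $\cC_0^+=\emptyset$, $\cC_0^-=\{1\}$ and $\cC_1^+=\{\sgn\}$. Also $\cC_1^-=\emptyset$, because the sum of the transpositions acts on a simple $S_3$-module as $0$ or $\pm3$, and never as $1$.

We claim that for $n\geq2$, every $V\in\cC_n^\epsilon$ has a split weight, unless $n=2$, $\epsilon=-$, $\ell=3$ and $V=\sgn$. Suppose that $V$ has none. If $\epsilon=+$, then \eqref{eq:gauss} shows that all weights have rank $1$, contrary to \eqref{eq:rank1}.

So let $\epsilon=-$. Then $EV=V(e,0)$ has type $(-,0)$ for $Sp(W')$ and has no split weight. If $n=2$, this forces $EV=0$. So $V=\sgn$, on which $\Phi(\psi\circ Q)=6$, and therefore $\ell=3$. If $n\geq3$, then $EV\neq0$, and it is irreducible by Lemma~\ref{lem:corner}. By induction, $n=3$ and $EV=\sgn$. Every weight of $V$ has nonzero radical, so it is inflated from a weight of $\sgn$ and lies in $\cO_2^-$. By \eqref{eq:gauss}, $V$ then has sign $+$ as well as $-$. This contradiction proves the claim.

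Apart from that exception, Lemmas~\ref{lem:corner} and~\ref{lem:down} and Clifford theory show that $V\mapsto V(e,y)$ maps $\cC_n^\epsilon$ injectively into $\cC_{n-2}^\epsilon$. So $\cC_n^\epsilon$ is empty unless $\epsilon=\epsilon_n$. In that case it has at most one element, or at most two if $n$ is even and $\ell=3$.

The constituents of $\wh\sigma_n$ lie in $\cC_n^{\epsilon_n}$, by Proposition~\ref{prop:sigma}. The functor $V\mapsto V(e,y)$ is exact and takes $\wh\sigma_n$ to $\wh\sigma_{n-2}$. So $\wh\sigma_n$ has the same number of constituents as $\wh\sigma_1$ or $\wh\sigma_2$, with the same multiplicities. These are irreducible, except that $\wh\sigma_2$ has constituents of degrees $1$ and $4$ when $\ell=3$. Therefore the constituents of $\wh\sigma_n$ exhaust $\cC_n^{\epsilon_n}$.
\end{proof}

\subsection{Restrictions to Field Extension Subgroups}

Let $K=\F_{2^k}$ with $k$ prime, and let $n=mk$. Put $H_0=Sp_{2m}(K)$ and $H=H_0.k$.

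\begin{proposition}\label{prop:ext2}
If $m\geq2$ and $V|_H$ is irreducible, then $V$ has no split weight.
\end{proposition}
\begin{proof}
Let $\mathcal Y$ be the set of totally isotropic $2$-spaces. Define $G$-homomorphisms $\Psi\colon\F[\mathcal Y]\to\operatorname{End}(V)$ and $\Theta\colon\F[\mathcal Y]\to\F[\mathcal Y]$ by
\[\Psi\delta_{\la u,v\ra}=s_{u,v},\qquad \Theta\delta_U=\sum_{0\neq u\in U}\ \sum_{v\in U^\perp\setminus\la u\ra}\delta_{\la u,v\ra}.\]

\emph{Step 1: $\Psi\Theta$ annihilates every weight vector whose weight has rank at least $4$.} Let $\lambda$ be such a weight of $\F[\mathcal Y]$. Since $A_{L\cap Y^\perp}$ fixes $Y$, the form $\lambda$ vanishes on a subspace of codimension $2$. So $\lambda=y_1z_1+y_2z_2$, with four independent linear forms.

There are six $2$-spaces $Y_i\leq L^*$ such that $\lambda$ vanishes on $L\cap Y_i^\perp$. They form two families, $Y_1,Y_2,Y_3$ and $Y_4,Y_5,Y_6$, and members of one family meet trivially. The vectors $\eta_i=\pi_\lambda\delta_{Y_i}$ are a basis of $\F[\mathcal Y]_\lambda$. The stabilizer of $\lambda$ in $GL(L)$ permutes them as $S_3\wr S_2$. We have $\pi_\lambda\delta_Y=0$ unless $Y$ projects modulo $L$ onto some $Y_i$. If $Y_1=\la y_1,y_2\ra$ and $x_1,x_2\in L$ are such that $\la y_1+x_1,y_2+x_2\ra\in\mathcal Y$, then
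\begin{equation}\label{eq:coef}
\pi_\lambda\delta_{\la y_1+x_1,\,y_2+x_2\ra}=\psi((z_1,x_1)+(z_2,x_2))\,\eta_1 .
\end{equation}

Consider the terms of $\Theta\delta_{Y_1}$. None of them projects onto $Y_2$ or $Y_3$. Those that project onto $Y_1$ are the $\la u,v+x\ra$, with $u,v$ a basis of $Y_1$ and $x\in L\cap Y_1^\perp$. By \eqref{eq:coef}, their contributions cancel when summed over $x$. By symmetry, $\Theta\eta_1$ is therefore a multiple of $\eta_4+\eta_5+\eta_6$. So it suffices to show that $\Psi$ annihilates the sum over one family, for one choice of $L$ and $\lambda$.

Take $L$ and $L^*$ to be $K$-subspaces. Choose $K$-independent $y,z\in L^*$ and $\theta\in K\setminus\F_2$, and let $\lambda=y\cdot(\theta z)+(\theta y)\cdot z$. One family consists of the spaces $\la w,\theta w\ra$ with $0\neq w\in\la y,z\ra$. The other consists of the images of $\la y,z\ra$ under $1$, $\theta$ and $1+\theta$.

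Let $f\in\F[\mathcal Y]$ be the sum of the $2$-spaces contained in $1$-dimensional $K$-subspaces. None of these projects onto a member of the second family. Those that project onto $\la y,\theta y\ra$ are the $\la y+x,\theta y+\theta x\ra$ with $x\in L$. Each has coefficient $\psi((\theta z,x)+(z,\theta x))=1$ in \eqref{eq:coef}. The form $\lambda$ does not depend on the basis of $\la y,z\ra$, so $\pi_\lambda f=2^n(\eta_1+\eta_2+\eta_3)$. Since $f$ is $H$-invariant, $\Psi(f)$ is scalar, and hence $\Psi(\pi_\lambda f)=0$.

\emph{Step 2: a test function.} Let $U_0\oplus U_1$ be totally isotropic with $\dim U_i=2$, and let $J\colon U_0\to U_1$ be an isomorphism. Write $\Gamma_X$ for the graph of a linear map $X\colon U_0\to U_1$, and put
\[h=\sum_X\psi(\operatorname{tr}J^{-1}X)\,\delta_{\Gamma_X}.\]
(This is the standard generator of a two-row unipotent Specht module \cite{James84}.) We have $\sum_{U\ni u}h(U)=0$ for each $u\neq0$.

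Choose a Lagrangian containing $U_1$ and a $2$-space $U_0'$ dual to $U_0$. The group $A_{U_1}$ fixes $h$. The elements $s_{u,y}$ with $u\in U_1$ and $y\in U_0'$ translate $X$, so they multiply $h$ by $\psi((y,J^{-1}u))$. So every weight occurring in $h$, for this Lagrangian, is nondegenerate on $U_1\oplus U_0'$. By Step 1, $\Psi\Theta h=0$.

\emph{Step 3: evaluation.} Suppose that $V$ has a split weight. Forms of rank at least $3$ are split, so we may take a split weight $\mu$ of maximal rank. Write $B=B_\mu$. If $\mu(u)=1$ and $u\notin\rad B$, let $r_u$ be the action on $V_\mu$ of the reflection in $u$, regarded as an element of $GL(L)$. For all other $u\in L$, put $r_u=0$. Put $S(U)=\sum_{u\in U}r_u$.

We compute $\pi_\mu\Psi\Theta(\delta_U)\pi_\mu$ for $U\leq L$. Fix $0\neq u\in U$. The terms with $v\in L$ contribute a scalar that depends only on $u$. The other terms have $v=y+x$, with $0\neq y\in L^*\cap U^\perp$ and $x\in L$. The element $s_{u,y+x}$ is $A_L$-conjugate to $s_{u,y}\in GL(L)$. So it contributes the action of $s_{u,y}$ on $V_\mu$ if $s_{u,y}$ preserves $\mu$, and $0$ otherwise.

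Now $s_{u,y}$ preserves $\mu$ if and only if $B(u,\cdot)=\mu(u)y$. If $u\in\rad\mu$, this holds for all $y$, and $s_{u,y}$ acts trivially by Lemma~\ref{lem:max}. The total contribution again depends only on $u$. If $u\notin\rad\mu$, the only possibility is the reflection in $u$, and it occurs only if $B|_U=0$.

Terms that depend only on $u$ cancel in $\Psi\Theta h$. So whenever $U_0\oplus U_1\leq L$, we have
\begin{equation}\label{eq:rel}
\sum_{U:\ B|_U=0}h(U)S(U)=0 .
\end{equation}
Since $\sum_Uh(U)S(U)=0$, the same holds for the sum over the $U$ with $B|_U\neq0$.

Assume that $n\geq5$ or that $B$ is degenerate. Let $U$ be a hyperbolic plane for $\mu$. Its $B$-perpendicular space contains a $2$-space $U_0$ with $B|_{U_0}=0$. Choose $U_1$ complementary to both $U$ and $U_0$ in $U\oplus U_0$, so that $U=\Gamma_J$ for some isomorphism $J$. Then $B$ is nonzero on $\Gamma_X$ exactly when $X$ is invertible. For nonzero $a,a'\in\F_2^2$, the sum of $\psi(\operatorname{tr}g)$ over the $g\in GL_2(2)$ with $ga=a'$ is $2$ if $a=a'$, and is $0$ otherwise. So \eqref{eq:rel} gives $2S(U)=0$. But $U$ has a single nonsingular vector $u$, so $S(U)=r_u$ is invertible. This is a contradiction.

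\emph{Step 4: $n=4$ and $B$ is nondegenerate.} Take complementary $B$-isotropic $2$-spaces $U_0$ and $U_1$ in $L$, and use $B$ to regard $X$ as a bilinear form on $U_0$. The graph $\Gamma_X$ is isotropic exactly when $X$ is symmetric. Choose $J$ alternating, so that $h=1$ on these graphs. Each vector outside $U_1$ lies in two of them, so \eqref{eq:rel} gives $S(U_1)=\sum_{u\in L}r_u$.

Sum this over a partition of the nonzero vectors of $L$ into five isotropic $2$-spaces. We get $4\sum_ur_u=0$. So $S(U_1)=0$ for every isotropic $U_1$. That is, $r_u=-r_{u'}$ for distinct perpendicular nonsingular vectors $u,u'$. This is impossible in $O_4^-(2)\cong S_5$, as the pentagon $(12),(34),(15),(23),(45)$ shows.

So $\mu\in\cO_4^+$. The operators $r_u$ and $-r_u$ are conjugate, so $\dim V_\mu\geq2$. Since $|\cO_4^+|=280$, we get $\dim V\geq560$. The largest degree of $H_0=Sp_4(4)$ is $340$ \cite{Atlas}. Hence $V|_H$ is induced from $H_0$, and $\dim V\leq680$. It follows that $\dim V_\mu=2$. The other weights account for at most $120$ dimensions, so they have rank at most $2$, because $|\cO_3|=420$ and $|\cO_4^-|=168$.

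Let $g\in H\setminus H_0$ be the field automorphism. Its fixed space is a Lagrangian, which we take to be $L$. Since $(v,gv)=0$ for all $v$, the element $g$ lies in $A^0$ and corresponds to a bivector of rank $4$. The sum of $\psi(B'(g))$ over the $28$ nondegenerate alternating forms $B'$ on $L$ is $4$. Over the $35$ forms of rank $2$ it is $-5$. Therefore
\[\omega_4^+(g)=40,\qquad \omega_2^\pm(g)=-|\cO_2^\pm|/7,\qquad \omega_1(g)=15.\]
So the Brauer character of $V$ is at least $80-120/7>0$ at $g$. But an induced character vanishes at $g$, a contradiction.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:two}}

We go through the groups in Corollary~\ref{cor:red}(b). The group $P_n$ is covered by Proposition~\ref{prop:Pn}. The groups $O_{2n}^\pm(2)$ are covered by Lemma~\ref{lem:crit} and Proposition~\ref{prop:orth}.

\medskip\noindent\emph{The group $Sp(W_1)\wr S_2$.} It fixes $1_{W_1}+1_{W_2}\in X^+$. So if $V|_H$ is irreducible, then $V$ has sign $+$, by Lemma~\ref{lem:detect}(c). As $n$ is even, $V=\wh\alpha_n$. Over the base group, $V$ is $V_1\otimes V_2$ or $(V_1\otimes V_2)\oplus(V_2\otimes V_1)$, with $V_1,V_2$ irreducible.

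Take $L=L_1\oplus L_2$ with $L_i\leq W_i$, and consider the ranks of the forms in $\cO_2^-$ on $L_1$ and $L_2$. The pairs $(2,0)$ and $(1,1)$ occur, whereas $(0,0)$ and $(1,0)$ do not. So one of the $V_i$ has the weight $0$, and then all weights of the other have rank $2$. Hence $(1,1)$ cannot occur, a contradiction.

\medskip\noindent\emph{The group $S_{10}$.} It is intransitive on $\cQ^+$, since $|\cQ^+|=136$ does not divide $10!$. As above, $V=\wh\alpha_4$ is the only candidate. Transpositions act as transvections, so $3$-cycles are conjugate to $d$. From \eqref{eq:alpha} and $\Delta_+(\alpha_4)=0$, we get $\alpha_4(c)=11$ and $\alpha_4(d)=14$. So the restriction of $\alpha_4$ to $S_3$ contains the character of degree $2$ seven times.

The irreducible characters of $S_{10}$ of degree less than $35$ have degree $1$ or $9$. Each contains that character of $S_3$ at most once, and those of degree $1$ do not contain it. So $\alpha_4|_{S_{10}}$ is irreducible, and up to sign it is labelled by $(8,2)$. It remains irreducible modulo an odd prime $\ell$ exactly when $\ell\neq3$ \cite[Theorem 24.15]{James78}.

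\medskip\noindent\emph{The groups $H=H_0.k$.} Comparing eigenspaces in \eqref{eq:weil} expresses the restrictions to $H_0$ in terms of the Weil characters of $Sp_{2m}(2^k)$:
\begin{equation}\label{eq:branch}
\zeta_n^i|_{H_0}=\tau_m^i+2\delta_{i,0}\quad(k=2),\qquad
\zeta_n^i|_{H_0}=\sum_{\substack{j\bmod 2^k+1\\ j\equiv i\bmod 3}}\zeta_m^j\quad(k\text{ odd}).
\end{equation}
Since $H/H_0$ has prime order, $V|_H$ is irreducible if and only if $V|_{H_0}$ is irreducible or is the sum of $k$ distinct conjugate irreducible modules. For $m\geq2$, Propositions~\ref{prop:GT} and~\ref{prop:ext2} leave only $\wh\alpha_n$, $\beta_n^\circ$ and, when $\ell\neq3$, $\wh\zeta_n^1$.

Let $k=2$. Comparing degrees in \eqref{eq:branch} gives
\[\alpha_n|_{H_0}=1+\rho_m^1,\qquad \beta_n|_{H_0}=1+\rho_m^2,\qquad \zeta_n^1|_{H_0}=\tau_m^1 .\]
So the examples are $\wh\zeta_n^1$ for $\ell\neq3$, and $\beta_n^\circ=\wh\beta_n-1$ for $\ell=3$. The latter restricts to $\wh\rho_m^2$, which is irreducible because $3\nmid4^m+1$.

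Let $k$ be odd and $m\geq2$. The composition factors over $H_0$ have degree at most $(4^n-1)/(2^k+1)$. For $k\geq5$, even $k$ times this bound is less than $\alpha_n(1)$. For $k=3$ the bound itself is less than $\alpha_n(1)$, so $V|_{H_0}$ must be a sum of three distinct conjugates. The only composition factors in \eqref{eq:branch} that are not $H$-invariant are $\wh\zeta_m^1,\wh\zeta_m^2,\wh\zeta_m^4$ with $\ell\neq3$. These are permuted transitively, and their sum is $\wh\zeta_n^1|_{H_0}$. So $\wh\zeta_n^1$ with $\ell\neq3$ is the only example.

Finally let $m=1$, so that $n\geq5$ is prime and $\alpha_n(1)\leq\dim V\leq n(2^n+1)$. This forces $n=5$ and $\dim V\leq165$. Every orbit of split forms then has at least $465$ elements, so $V=\wh\alpha_5$ by Proposition~\ref{prop:GT}.

By \eqref{eq:branch}, the restriction of $\alpha_5+\beta_5$ to $SL_2(32)$ is the Steinberg character plus twice the sum of five characters of degree $31$. These are the cuspidal characters attached to the characters of order $11$ of the nonsplit torus, and $H$ permutes them transitively. As $\alpha_5(1)=155$, the restriction of $\alpha_5$ is the sum of these five characters. Their reductions are irreducible and distinct for $\ell\neq11$, and they coincide for $\ell=11$. So $\wh\alpha_5|_H$ is irreducible exactly when $\ell\neq11$. This completes the proof. \qed

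\end{document}
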